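\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Proportional sections and projections]
{On symmetric convex bodies with proportional sections and projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Projections and sections of convex bodies, brightness function,
inner and outer quermass}

\begin{abstract}
Let $K$ be an origin-symmetric convex body in $\R^n$, $n\ge 3$, such that the
volume of its projection onto a hyperplane is a fixed multiple of the volume of
its central section by that hyperplane. We prove, with no regularity assumption,
that $K$ is a Euclidean ball. For smooth bodies of positive curvature we obtain
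the same conclusion from subspaces of any dimension $k$ with $2\le k\le n-3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following two questions.

\begin{problem}\label{pr1}
Let $K$ be an origin-symmetric convex body in $\R^n$, $n\ge3$, and suppose that
for some constant $c$,
\begin{equation}\label{hyp}
\vol_{n-1}(K|u^\perp)=c\,\vol_{n-1}(K\cap u^\perp)\qquad\forall u\in S^{n-1}.
\end{equation}
Must $K$ be a Euclidean ball?
\end{problem}

\begin{problem}\label{pr2}
Let $2\le k\le n-2$, let $K$ be an origin-symmetric convex body in $\R^n$, and
suppose that for some constant $c$,
\begin{equation}\label{hypk}
\vol_k(K|H)=c\,\vol_k(K\cap H)\qquad\forall H\in\mathcal G(n,k).
\end{equation}
Must $K$ be a Euclidean ball?
\end{problem}

Here $K|H$ is the orthogonal projection of $K$ onto $H$, and $\mathcal G(n,k)$
is the set of $k$ dimensional subspaces of $\R^n$.

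The comparison of these quantities goes back to Bonnesen. The \emph{outer
quermass}, or brightness, of a convex body $K$ in the direction $u$ is
$\vol_{n-1}(K|u^\perp)$, and its \emph{inner quermass} is the largest volume of
a section parallel to $u^\perp$. Bonnesen asked whether these two functions
determine $K$ (see \cite[page 51]{BF}), and Klee \cite{Kl} asked whether a
constant inner quermass characterizes the ball. After the work \cite{GRYZ},
Nazarov, Ryabogin and Zvavitch gave negative answers to the first question in
even dimensions $n\ge4$ \cite{NRZ1}, and to the second one for all $n\ge3$
\cite{NRZ2}. We know of no answer to the remaining question of whether a body
whose inner and outer quermasses are both constant is a ball.

For an origin-symmetric body the central sections are the maximal ones, and
either quermass is constant only if the body is a ball, by the theorems of Funk
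and Aleksandrov \cite[Theorems 7.2.6 and 3.3.6]{Ga}. In this class the meaningful
hypothesis is that the \emph{ratio} of the two quermasses is constant, which is
Problem \ref{pr1}. We have found neither this formulation nor an answer to it in
the literature.

Clearly $c\ge1$. If $c=1$, then every central section coincides with the
corresponding projection, and it is elementary that $K$ is a ball. This covers
bodies of revolution, since one may take $u$ along the axis. The difficulty is to
exclude $c>1$, and it is present even near the ball. Indeed, at the ball the two
sides of \eqref{hyp}, with $c=1$, have the same first variation under
\emph{every} even perturbation (see \eqref{CR} below). Hence a perturbative
argument, like the one given in \cite{ANRY} for the fifth and eighth
Busemann--Petty problems, has no linear term to invert. For a recent global
characterization of the ball by other data on central sections, see \cite{RTYZ}.

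\subsection{Results about hyperplanes}

We answer Problem \ref{pr1} completely.

\begin{theorem}\label{t1}
Let $n\ge3$, and let $K$ be an origin-symmetric convex body in $\R^n$ satisfying
\eqref{hyp}. Then $c=1$ and $K$ is a Euclidean ball.
\end{theorem}

The relation between the cosine and Radon transforms (cf.\ \cite{GW}) turns
\eqref{hyp} into a pointwise equation. It links the curvature of $\partial K$ at
the point with \emph{normal} $y$ to the curvature at the point in the
\emph{direction} $y$. Following this link along the Gauss map, we show that the
curvature can deviate from that of a sphere only by an amount of order
$\sqrt{c-1}$. On the other hand, the spectral gap for even functions on the
sphere forces a larger deviation, unless $c=1$.

\subsection{Results about subspaces of lower dimension}

In Problem \ref{pr2} the pointwise equation is overdetermined, and for smooth
bodies it meets a topological obstruction.

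\begin{theorem}\label{t2}
Let $2\le k\le n-3$, and let $K$ be an origin-symmetric convex body in $\R^n$ of
class $C^2_+$ satisfying \eqref{hypk}. Then $c=1$ and $K$ is a Euclidean ball.
\end{theorem}

The idea of playing the relations for different $k$-tuples of principal
curvatures against one another is taken from the work of Howard and Hug
\cite{HH} on bodies with two proportional projection functions.

We do not settle Problem \ref{pr2} for $k=n-2$ or for non-smooth bodies. Our
method uses central sections in an essential way, and it does not answer the
question above about non-symmetric bodies with both quermasses constant.

Section \ref{sec2} fixes the notation and lists the standard facts that we use.
Section \ref{sec3} contains the analytic core of the paper, a rigidity statement
for a functional inequality on the sphere. Theorem \ref{t1} is deduced from it in
Section \ref{sec4}, and Theorem \ref{t2} is proved in Section \ref{sec5}.

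\section{Notation and auxiliary definitions}\label{sec2}

Throughout, $m=n-1$, so that the unit sphere of $\R^n$ is $S^m$. We write $dx$
for spherical Lebesgue measure and $\sigma$ for its normalization to a
probability measure. The spherical gradient and Laplacian are $\nabla_S$ and
$\Delta_S$, while $\nabla$, $D^2$ and $\Delta$ are the Euclidean gradient,
Hessian and Laplacian.

The facts about convex bodies recalled here can be found in \cite{Ga} and
\cite{Sch}. Let $K$ be an origin-symmetric convex body. Its \emph{gauge}
$g(x)=\min\{t\ge0:x\in tK\}$ is a norm, its \emph{radial function} is
$\rho=1/g$, and its \emph{support function} is $h(y)=\max\{x\cdot y:x\in K\}$.
The body is of class $C^2_+$ if its boundary is $C^2$ with positive Gauss
curvature. In this case $g$ and $h$ are $C^2$ away from the origin.

The \emph{surface area measure} $S_K$ assigns to a Borel set $\omega\subset S^m$
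the area of the set of boundary points having an outer normal in $\omega$. If $h$
is $C^2$ away from the origin, then $S_K$ has the density
$\det(D^2h(x)|_{x^\perp})$. For a continuous function $\varphi$ on $S^m$, its
cosine and Radon transforms are
\[
\mathcal C\varphi(u)=\frac12\int_{S^m}|u\cdot x|\,\varphi(x)\,dx,\qquad
\mathcal R\varphi(u)=\int_{S^m\cap u^\perp}\varphi .
\]
Both are self-adjoint, and every even spherical harmonic is an eigenfunction of
$\mathcal C$ with a non-zero eigenvalue \cite[Chapter 3]{Gr}. Cauchy's projection
formula and integration in polar coordinates give
\begin{equation}\label{vols}
\vol_m(K|u^\perp)=\frac12\int_{S^m}|u\cdot x|\,dS_K(x),\qquad
\vol_m(K\cap u^\perp)=\frac1m\,\mathcal R(\rho^m)(u).
\end{equation}
The function $\ell(x)=u\cdot x$ satisfies $\Delta_S\ell=-m\ell$. Applying Green's
formula to $\ell$ and a smooth function $\varphi$ on the two hemispheres bounded
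by $u^\perp$, we get the known identity (cf.\ \cite[Proposition 2.1]{GW})
\begin{equation}\label{CR}
\mathcal C(\Delta_S\varphi+m\varphi)=\mathcal R\varphi .
\end{equation}

The smallest positive eigenvalue of $-\Delta_S$ on even functions is $2m+2$.
Therefore every even function $R\in C^{1,1}(S^m)$ satisfies
\begin{equation}\label{gap}
\begin{gathered}
\int R^2\,d\sigma-\Big(\int R\,d\sigma\Big)^2
\le\frac1{2m+2}\int|\nabla_SR|^2\,d\sigma,\\
(2m+2)\int|\nabla_SR|^2\,d\sigma\le\int(\Delta_SR)^2\,d\sigma .
\end{gathered}
\end{equation}

Finally, we set $\delta(t)=t-1-\log t$ for $t>0$. This function decreases on
$(0,1]$, vanishes at $1$, increases on $[1,\infty)$, and tends to infinity at
both ends.

\section{A result about a functional inequality on $S^m$}\label{sec3}

\begin{proposition}\label{prop}
Let $m\ge2$, and let $R\in C^{1,1}(S^m)$ be positive and even, with
$\int R\,d\sigma=1$. Define
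\begin{equation}\label{defs}
s=1+\frac{|\nabla_SR|^2}{m^2R^2},\qquad a=1+\frac{\Delta_SR}{mR},\qquad
z=s\,e^{a/s-1},
\end{equation}
and let $c=\int R\sqrt s\,d\sigma$. Suppose that there is a surjective map
$\Phi:S^m\to S^m$, under which the images and the preimages of null sets are
null, such that
\begin{equation}\label{key}
c\,a(\Phi(x))\ge s(\Phi(x))^{1/3}\,z(x)\qquad\text{for almost every }x\in S^m.
\end{equation}
Then $c=1$ and $R\equiv1$.
\end{proposition}

\subsection{Auxiliary Lemmata}

Since $s\ge1$, we have $c\ge1$, with equality only if $R$ is constant. In the
rest of this section we assume that $c>1$, and we look for a contradiction.
Define $\eps\in(0,1)$ and $b$ by
\begin{equation}\label{eb}
\delta(1-\eps)=\log c,\qquad 1+b=c^3\Big(1+\frac{5\eps}4\Big).
\end{equation}
Thus $c=e^{-\eps}/(1-\eps)$ and $b>\eps$. The functions $a$ and $z$ are
essentially bounded, and $z\ge a$, because $e^{t-1}\ge t$.

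Our first two lemmata trap $a$ between $1-\eps$ and $1+b$.

\begin{lemma}\label{low}
We have $a\ge1-\eps$ almost everywhere.
\end{lemma}

\begin{proof}
Let $a_-$ be the essential infimum of $a$. Since
$\int R(a-1)\,d\sigma=\frac1m\int\Delta_SR\,d\sigma=0$, we have $a_-\le1$.

For a fixed $a\le1$, the expression $s\,e^{a/s-1}$ is nondecreasing in $s\ge1$,
so $z\ge e^{a-1}$ wherever $a\le1$. Wherever $a>1$, we have $z\ge a>1$. Hence
$z\ge e^{a_--1}$ almost everywhere.

Since $\Phi$ is onto and maps null sets to null sets, almost every $y$ is the
image of a point $x$ at which this bound and \eqref{key} both hold. Therefore
$c\,a(y)\ge e^{a_--1}$ for almost every $y$, and so $c\,a_-\ge e^{a_--1}$. This
means that $a_->0$ and $\delta(a_-)\le\log c=\delta(1-\eps)$. It follows that
$a_-\ge1-\eps$.
\end{proof}

\begin{lemma}\label{up}
We have $a\le1+b$ almost everywhere.
\end{lemma}

\begin{proof}
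It is enough to show that the essential supremum $Z$ of $z$ is at most $1+b$. Let
$0<\eta<1$. The set where $z\ge Ze^{-\eta}$ has positive measure, and preimages
of null sets are null. We can therefore choose $x$ in this set such that
\eqref{key} holds at $x$, and such that $y=\Phi(x)$ satisfies $z(y)\le Z$.

Write $s=s(y)$ and $t=a(y)/s(y)$. By \eqref{key}, $t>0$ and
\[
s\,e^{t-1}=z(y)\le Z\le c\,e^\eta\,t\,s^{2/3}.
\]
Comparing the two ends, we obtain $1\le s^{1/3}\le c\,e^{\eta-\delta(t)}$. Hence
\[
\delta(t)\le\log c+\eta\qquad\text{and}\qquad
Z\le c^3e^{3\eta}\,t\,e^{-2\delta(t)}.
\]
The numbers $t$ obtained in this way stay in a compact subset of $(0,\infty)$.
Letting $\eta\to0$, we find $t>0$ such that
\[
\delta(t)\le\delta(1-\eps)\qquad\text{and}\qquad Z\le c^3\,t\,e^{-2\delta(t)}.
\]

Now we estimate $t\,e^{-2\delta(t)}=t^3e^{2-2t}$. Its maximum over all $t>0$ is
$27/(8e)<5/4$, which is at most $1+5\eps/4$ if $\eps\ge1/5$. Suppose that
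$\eps<1/5$. Since
\[
\delta\Big(\frac1{1-\eps}\Big)=\sum_{j\ge2}\Big(1-\frac1j\Big)\eps^j
\ge\sum_{j\ge2}\frac{\eps^j}j=\delta(1-\eps),
\]
we have $t\le1/(1-\eps)$. Thus $t\,e^{-2\delta(t)}\le t\le1+5\eps/4$ in this case
as well, and $Z\le1+b$.
\end{proof}

The next Lemma goes in the opposite direction, and bounds $c$ in terms of the
oscillation of $a$. This is where the evenness of $R$ is used.

\begin{lemma}\label{spec}
We have
\[
1-\frac1{c^2}\le\frac56\cdot\frac{\eps b}{3+b-\eps}.
\]
\end{lemma}

\begin{proof}
Put $N=\int R^2\,d\sigma$, $I=\int|\nabla_SR|^2\,d\sigma$ and $\theta=I/(mN)$. By
Lemmata \ref{low} and \ref{up}, $(a-1+\eps)(b-(a-1))\ge0$, that is,
\[
(a-1)^2\le\eps b+(b-\eps)(a-1).
\]
Also, $\Delta_SR=mR(a-1)$ and $\int R^2(a-1)\,d\sigma=-I/m$. The second
inequality in \eqref{gap} now gives
\[
(2m+2)I\le m^2\int R^2(a-1)^2\,d\sigma\le m^2\eps bN-m(b-\eps)I,
\]
and so
\begin{equation}\label{theta}
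\theta\le\frac{\eps b}{2+\frac2m+b-\eps}.
\end{equation}

By the Cauchy--Schwarz inequality,
\[
c^2=\Big(\int\sqrt{R^2+m^{-2}|\nabla_SR|^2}\,d\sigma\Big)^2
\le N\Big(1+\frac\theta m\Big),
\]
while the first inequality in \eqref{gap} says that
$N\big(1-\frac{m\theta}{2m+2}\big)\le1$. Consequently,
\[
\frac1{c^2}\ge\frac{1-\frac{m\theta}{2m+2}}{1+\frac\theta m}\ge1-\kappa\theta,
\qquad\text{where}\quad\kappa=\frac1m+\frac m{2m+2}.
\]
For $m\ge2$ we have
\[
\kappa=\frac12+\frac{m+2}{2m(m+1)}\le\frac56,\qquad
\frac\kappa{2+\frac2m}=\frac14\Big(1+\frac1{(m+1)^2}\Big)\le\frac5{18}.
\]
Together with \eqref{theta} and $b>\eps$, this yields
$\kappa\theta\le\eps b\big/\big(\frac{18}5+\frac65(b-\eps)\big)$, which is the
required bound.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop}.}
Since $e^{2\eps}\le\frac{1+\eps}{1-\eps}$, we have
$c^{-2}=(1-\eps)^2e^{2\eps}\le1-\eps^2$. Combining this with Lemma \ref{spec}, we
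obtain
\begin{equation}\label{chain}
\eps^2\le1-\frac1{c^2}\le\frac56\cdot\frac{\eps b}{3+b-\eps}<\frac{5\eps}6 .
\end{equation}
In particular, $\eps<5/6$. The first and third terms of \eqref{chain} give
$6\eps(3+b-\eps)\le5b$, which can be rewritten as
\[
(1+b)(5-6\eps)\ge5+12\eps-6\eps^2 .
\]
The right hand side is greater than $5+7\eps$. By the definition of $b$ in
\eqref{eb},
\begin{equation}\label{one}
\Big(1+\frac{5\eps}4\Big)\Big(1-\frac{6\eps}5\Big)
>\frac1{c^3}\Big(1+\frac{7\eps}5\Big).
\end{equation}
On the other hand, Taylor's formula shows that
$(1-q)^{3/2}\ge1-\frac32q+\frac38q^2$ for $0\le q<1$. Hence \eqref{chain} implies
that
\begin{equation}\label{two}
\frac1{c^3}\ge\Big(1-\frac{5\eps}6\Big)^{3/2}
\ge1-\frac{5\eps}4+\frac{\eps^2}4 .
\end{equation}
Substituting \eqref{two} into \eqref{one} and expanding, we arrive at
\[
1+\frac\eps{20}-\frac{3\eps^2}2
>1+\frac{3\eps}{20}-\frac{3\eps^2}2+\frac{7\eps^3}{20},
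\]
which is false for $\eps>0$. Therefore $c=1$, and $R\equiv1$. \qed

\section{Proof of Theorem \ref{t1}}\label{sec4}

We will check that $R=\rho^m$ and the Gauss map of $K$ satisfy the hypotheses of
Proposition \ref{prop}. The first step is to make \eqref{hyp} local. We state it
for two bodies, since this form is needed in Section \ref{sec5}.

\begin{lemma}\label{local}
Let $K$ and $L$ be origin-symmetric convex bodies in $\R^n$ such that
$\vol_m(L|u^\perp)=c\,\vol_m(K\cap u^\perp)$ for all $u\in S^m$. Let $\rho$ be
the radial function of $K$, and let $R=\rho^m$. Then, as distributions on $S^m$,
\begin{equation}\label{pde}
S_L=c\Big(R+\frac1m\Delta_SR\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be an even spherical harmonic, so that $\mathcal CY=\lambda Y$ with
$\lambda\ne0$. We multiply the hypothesis by $Y(u)$ and integrate. By
\eqref{vols} and \eqref{CR},
\[
\lambda\int Y\,dS_L=\frac cm\int R\,\mathcal RY\,dx
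=\lambda\,c\int R\Big(Y+\frac1m\Delta_SY\Big)dx .
\]
Thus the two sides of \eqref{pde} agree on even harmonics. By symmetry, both
vanish on odd ones. The span of the harmonics is dense in $C^\infty(S^m)$, and
the Lemma follows.
\end{proof}

For the rest of this section, $K$ satisfies \eqref{hyp}. Since $c$ does not change
under dilations, we assume that $\int R\,d\sigma=1$, where $R=\rho^m$. The next
Lemma shows that the equation supplies all the regularity that we need.

\begin{lemma}\label{reg}
The gauge $g$ is locally $C^{1,1}$ in $\R^n\setminus\{0\}$, and almost everywhere
\begin{equation}\label{hess}
0\le D^2g\le(m+1)\frac{|\nabla g|^2}{g}\,\mathrm{Id}.
\end{equation}
The functions $s$ and $a$ defined in \eqref{defs} are given on $S^m$ by
\begin{equation}\label{sa}
s=\frac{|\nabla g|^2}{g^2},\qquad a=(m+1)s-\frac{\Delta g}{g},
\end{equation}
and $S_K$ has the density $f=c\,\rho^m a$.
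\end{lemma}

\begin{proof}
We regard $R=g^{-m}$ as a function on $\R^n\setminus\{0\}$, homogeneous of degree
$-m$. In polar coordinates $(r,x)$, its distributional Laplacian is
$r^{-m-2}(\Delta_SR+mR)(x)$. This is nonnegative by Lemma \ref{local} with $L=K$.

Since $g$ is convex, $D^2g$ is a measure with values in the positive semidefinite
matrices. Since $g$ is also positive and Lipschitz away from the origin, the
product rule gives
\begin{equation}\label{lap}
\Delta R=m\,g^{-m-2}\big((m+1)|\nabla g|^2-g\,\Delta g\big).
\end{equation}
Therefore $0\le\Delta g\le(m+1)|\nabla g|^2/g$ in the sense of measures. A
positive semidefinite matrix is dominated by its trace times the identity, so
$D^2g$ is locally bounded and satisfies \eqref{hess}.

On the unit sphere, $\nabla g(x)=g(x)x+\nabla_Sg(x)$, which gives the formula for
$s$. The formula for $a$ follows from \eqref{lap}, since $\Delta R=mRa$ on $S^m$.
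Finally, the right hand side of \eqref{pde} is $cRa$.
\end{proof}

Let $\Phi(x)=\nabla g(x)/|\nabla g(x)|$ be the outer unit normal to $K$ at the
point $\rho(x)x$, $x\in S^m$. The map $\Phi:S^m\to S^m$ is onto, and it is
Lipschitz by Lemma \ref{reg}. In particular, it takes null sets to null sets. The
area element of $\partial K$ in the parametrization $x\mapsto\rho(x)x$ is
$\rho^m\sqrt s\,dx$, so for every Borel set $\omega\subset S^m$,
\begin{equation}\label{push}
\int_\omega f(y)\,dy=S_K(\omega)=\int_{\Phi^{-1}(\omega)}\rho^m\sqrt s\,dx .
\end{equation}
This shows that the preimages of null sets are null. Taking $\omega=S^m$ and
using $\int Ra\,d\sigma=1$, we also see that
\begin{equation}\label{cval}
c=\int R\sqrt s\,d\sigma .
\end{equation}

\begin{lemma}\label{gauss}
For almost every $x\in S^m$, the point $y=\Phi(x)$ satisfies
\[
c\,a(y)\ge\Big(\frac{h(y)}{\rho(y)}\Big)^m z(x).
\]
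\end{lemma}

\begin{proof}
At almost every $x\in S^m$ the Hessian $D^2g(x)$ exists, and it annihilates $x$
by homogeneity. Let $B(x)$ be the restriction of $D^2g(x)/g(x)$ to $x^\perp$.
The derivatives of $\nabla g$ at $x$ lie in $x^\perp$, and $x\cdot\nabla g=g$.
Hence the Jacobian of $\Phi$ is
\[
J=\frac{g\cdot g^m\det B}{|\nabla g|^{m+1}}=\frac{\det B}{s^{(m+1)/2}} .
\]

Almost every $y$ is the normal at exactly one boundary point, because $h$ is
differentiable almost everywhere. Since preimages of null sets are null, $\Phi$ is
injective outside a null set. The area formula and \eqref{push} then show that
$f(\Phi(x))J(x)=\rho(x)^m\sqrt{s(x)}$ almost everywhere. Moreover,
$h(y)=\rho(x)\,x\cdot y=\rho(x)/\sqrt{s(x)}$ for $y=\Phi(x)$. Thus
\begin{equation}\label{MA}
f(y)\det B(x)=h(y)^m\,s(x)^{m+1}.
\end{equation}

By \eqref{sa}, $\tr B=(m+1)s-a$. The matrix $B$ is positive semidefinite, and the
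arithmetic--geometric mean inequality gives
\[
\det B\le s^m\Big(1+\frac{1-a/s}m\Big)^m\le s^me^{1-a/s}=\frac{s^{m+1}}z .
\]
Inserting this into \eqref{MA}, we obtain $f(y)\ge h(y)^mz(x)$. It remains to
recall that $f=c\,\rho^ma$.
\end{proof}

The trivial bound $h\ge\rho$ would be enough for Lemma \ref{low}, but not for
Lemma \ref{up}. The curvature bound \eqref{hess} gives the following improvement.

\begin{lemma}\label{gain}
For every $y\in S^m$ we have $\big(h(y)/\rho(y)\big)^{2m+2}\ge s(y)$.
\end{lemma}

\begin{proof}
Let $G(\xi)=g(y+\xi)$ for $\xi\in y^\perp$, and let $G_0=G(0)=1/\rho(y)$. Then
\[
G\ge\frac1{h(y)},\qquad|\nabla G(0)|^2+G_0^2=s(y)\,G_0^2 .
\]
Since $g$ is a norm, $|\nabla g\cdot y|\le g(y)=G_0$ at every point of
$\R^n\setminus\{0\}$. Hence $|\nabla g(y+\xi)|^2\le|\nabla G(\xi)|^2+G_0^2$. The
right hand side of \eqref{hess} is continuous, so the local Lipschitz constant of
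$\nabla G$ at $\xi$ is at most
\[
M(\xi)=(m+1)\,\frac{|\nabla G(\xi)|^2+G_0^2}{G(\xi)} .
\]

Let $\xi(t)$, $t\ge0$, be the solution of $\xi'=-\nabla G(\xi)$ with $\xi(0)=0$.
It exists for all $t$, since $\nabla G$ is bounded and locally Lipschitz. Along
this curve $\frac d{dt}G=-|\nabla G|^2$, and for almost every $t$,
\[
\frac d{dt}|\nabla G|^2\ge-2M|\nabla G|^2=2M\,\frac d{dt}G .
\]
This says that the locally Lipschitz function
\[
Q(t)=\frac{|\nabla G(\xi(t))|^2+G_0^2}{G(\xi(t))^{2m+2}}
\]
is nondecreasing. Since $\int_0^\infty|\nabla G(\xi(t))|^2\,dt\le G_0$, there is
a sequence $t_j$ with $\nabla G(\xi(t_j))\to0$. Therefore
\[
\frac{s(y)\,G_0^2}{G_0^{2m+2}}=Q(0)\le\limsup_{j\to\infty}Q(t_j)
\le G_0^2\,h(y)^{2m+2},
\]
and the Lemma is proven.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t1}.}
By Lemma \ref{reg}, $R=\rho^m$ is a positive even function in $C^{1,1}(S^m)$. We
have seen that $\Phi$ is onto, and that images and preimages of null sets under
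$\Phi$ are null. By \eqref{cval}, the constant $c$ in \eqref{hyp} is the constant
of Proposition \ref{prop}. Since $m\ge2$ and $s\ge1$, Lemma \ref{gain} gives
\[
(h/\rho)^m\ge s^{\,m/(2m+2)}\ge s^{1/3},
\]
so \eqref{key} follows from Lemma \ref{gauss}. By Proposition \ref{prop}, $c=1$
and $\rho$ is constant. Thus $K$ is a ball. \qed

\section{Proof of Theorem \ref{t2}}\label{sec5}

Let $K$ be as in Theorem \ref{t2}, so that $m\ge k+2\ge4$. If $c=1$, then
$K|H=K\cap H$ for every $H\in\mathcal G(n,k)$, and hence $h=\rho$ on $S^m$. The
normal at $\rho(x)x$ is then $x$ for every $x$, so $\nabla_Sg=0$ and $K$ is a
ball. From now on we assume that $c\ne1$.

Let $x$ be a critical point of $g$ on $S^m$, and let $\beta_1,\dots,\beta_m>0$ be
the eigenvalues of $B=D^2g(x)/g(x)$ on $x^\perp$. The Hessian of $g|_{S^m}$ at $x$
has the eigenvalues $g(x)(\beta_i-1)$.

\begin{lemma}\label{alg}
For every set $I\subset\{1,\dots,m\}$ with $k$ elements,
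\begin{equation}\label{rel}
\Big(k+1-\sum_{i\in I}\beta_i\Big)\prod_{i\in I}\beta_i=\frac1c .
\end{equation}
\end{lemma}

\begin{proof}
We differentiate the identity $\nabla h(\nabla g(v))=v/g(v)$ at $v=x$, in
directions orthogonal to $x$. Since $\nabla g(x)=g(x)x$, we find that
$D^2h(x)=\rho(x)B^{-1}$ on $x^\perp$.

Let $T$ be spanned by orthonormal eigenvectors of $B$ corresponding to $\beta_i$,
$i\in I$, and let $E$ be spanned by $T$ and $x$. By \eqref{hypk}, the bodies
$K\cap E$ and $L=K|E$ satisfy the hypothesis of Lemma \ref{local} in the $k+1$
dimensional space $E$. Their gauge and support function, respectively, are the
restrictions of $g$ and $h$ to $E$. Both sides of \eqref{pde} are now continuous
functions, and we may evaluate them at $x$. The left hand side is
\[
\det\big(D^2h(x)|_T\big)=\rho(x)^k\prod_{i\in I}\beta_i^{-1}.
\]
By \eqref{lap}, applied in $E$ with $k$ in place of $m$, the right hand side is
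$c\,\rho(x)^k\big(k+1-\sum_{i\in I}\beta_i\big)$. This proves \eqref{rel}.
\end{proof}

\begin{lemma}\label{index}
Every critical point of $g$ on $S^m$ is nondegenerate, and its index is $0$, $1$,
$m-1$ or $m$.
\end{lemma}

\begin{proof}
Suppose that $\beta_i\ne\beta_j$, and let $I'$ be any set of $k-1$ indices other
than $i$ and $j$. By \eqref{rel} for $I'\cup\{i\}$ and $I'\cup\{j\}$, the numbers
$\beta_i$ and $\beta_j$ are the two roots of a quadratic equation, and their sum
is given by
\begin{equation}\label{sum}
\beta_i+\beta_j+\sum_{l\in I'}\beta_l=k+1 .
\end{equation}
Since $1\le k-1<m-2$, we can exchange any element of $I'$ for an index outside
$I'\cup\{i,j\}$. It follows that the $m-2$ eigenvalues $\beta_l$, $l\ne i,j$, have
a common value $\beta$.

At least one of $\beta_i$, $\beta_j$ differs from $\beta$, say $\beta_i$. We repeat
the argument for the pair $\beta_i,\beta_l$, with any $l\ne i,j$. Since $m\ge4$,
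it shows that $\beta_j=\beta$. Now \eqref{sum} reads
$\beta_i-1=-k(\beta-1)$.

Thus either all the eigenvalues equal some $\beta$, or $m-1$ of them equal $\beta$
and the remaining one is $1-k(\beta-1)$. In both cases $\beta\ne1$, for otherwise
\eqref{rel} would give $c=1$. Hence none of the numbers $\beta_l-1$ vanishes, and
at least $m-1$ of them have the same sign.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t2}.}
Since $g$ is even, it defines a $C^2$ function on the projective space
$\R P^m$. By Lemma \ref{index}, this is a Morse function, and since $m\ge4$, it
has no critical point of index $2$. But the number of critical points of index $2$
is at least $\dim H_2(\R P^m;\mathbb Z_2)=1$, by the Morse inequalities
\cite[\S5]{Mi}. This contradiction shows that $c=1$, and so $K$ is a ball. \qed

\end{document}
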